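# A short proof of the rates for minimizing a regression function under passive design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhavan, Gogolashvili and Tsybakov showed that projected gradient descent with a regularized local polynomial gradient estimates the minimizer of a β-Hölder, α-strongly convex regression function with quadratic risk $O(\alpha^{-2}(\log n/n)^{2(\beta-1)/(2\beta+d)})$. We give a short, self-contained proof for the same algorithm, valid for all $n\ge2$ and $\alpha>0$. It uses a deterministic inequality for the estimator, one exponential moment and one telescoping sum. It also proves their other three upper bounds, and it does not need their hypothesis $\nabla f(x^*)=0$. A short additional argument shows that deleting the logarithm from the bandwidth deletes it from the rate for every fixed α. This answers an open question in their paper.

## 1. Setting and results

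We observe $Y_i=f(X_i)+\xi_i$ for $i=1,\dots,n$. Let $\Theta\subset\mathbb R^d$ be compact and convex, with diameter $R$. Let $\mathbb B$ be the closed Euclidean unit ball, and put $\Theta'=\Theta+\mathbb B$. Fix $\beta\ge2$, and let $\ell$ be the largest integer smaller than β. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_1$ for the sum of the absolute values of the entries of a vector or matrix. For a multi-index $m$, $|m|=\sum_j m_j$.

The assumptions are those of [AGT].

* **(A1)** The kernel $K\ge0$ is $L_K$-Lipschitz, vanishes outside $\mathbb B$, and has integral 1.
* **(A2)** The pairs $(X_i,\xi_i)$ are independent, $\mathbf E[\xi_i\mid X_i]=0$, and $\mathbf E[e^{|\xi_i|/\sigma}\mid X_i]\le2$.
* **(A3)** The $X_i$ have a common density $p$, and $0<p_{\min}\le p\le p_{\max}$ on $\Theta'$.
* **(A4)** The function $f$ is $\ell$ times differentiable, $|f|\le M$ on $\Theta'$, and
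$$\Big|f(x)-\sum_{|m|\le\ell}\frac{\partial^mf(z)}{m!}(x-z)^m\Big|\le L|x-z|^\beta\qquad(x,z\in\mathbb R^d),$$
$$f(x)\ge f(z)+\langle\nabla f(z),x-z\rangle+\tfrac\alpha2|x-z|^2\qquad(x,z\in\Theta).$$

Condition (A2) is the sub-exponential assumption of [AGT] in quantitative form. Their proof uses it as $\mathbf E|\xi_i|^q\le(Cq)^q$ for all $q\ge1$, with noise independent of the design. This implies (A2) for a suitable σ.

Let $x^*$ be the minimizer of $f$ on Θ, and let $f^*=f(x^*)$.

### The estimators

Put $U(u)=(u^m/m!)_{|m|\le\ell}\in\mathbb R^S$. Given $k$ observations and a bandwidth $h\in(0,1]$, set $\lambda=h^\beta$ and
$$B(z)=\frac1{kh^d}\sum_{i=1}^k(UU^\top K)\Big(\frac{X_i-z}h\Big),\qquad D(z)=\frac1{kh^d}\sum_{i=1}^kY_i\,(UK)\Big(\frac{X_i-z}h\Big).$$
The regularized local polynomial estimator and its target are
$$\hat\theta(z)=(B(z)+\lambda I)^{-1}D(z),\qquad\theta(z)=\big(h^{|m|}\partial^mf(z)\big)_{|m|\le\ell}.$$
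The coordinate $m=0$ of $\hat\theta(z)$ estimates $f(z)$. The coordinates with $|m|=1$, divided by $h$, estimate $\nabla f(z)$.

**Algorithm 1 of [AGT].** Choose $z_1\in\Theta$. Let $g_k$ be the estimate of $\nabla f(z_k)$ from the first $k$ observations with bandwidth $h_k$. Set
$$z_{k+1}=\operatorname{Proj}_\Theta\Big(z_k-\frac2{\alpha k}g_k\Big),\qquad\bar z_n=\frac1n\sum_{k=1}^nz_k.$$

**Algorithm 2 of [AGT].** For even $n$, let $\tilde f_n$ be the estimate of $f$ from the last $n/2$ observations with $h=n^{-1/(2\beta+d)}$. Output $T_n=\tilde f_n(\bar z_{n/2})$.

### The results

Let κ be the least eigenvalue of $\int UU^\top K$. It is positive, because a nonzero polynomial cannot vanish on the nonempty open set $\{K>0\}$. Constants $C$ depend only on $d,\beta,R,L,M,\sigma,p_{\min},p_{\max},L_K,\kappa$, and never on $n$ or α. As in [AGT], their explicit dependence on $d$ is polynomial, with degree depending only on β. Put
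$$\gamma=\frac{2(\beta-1)}{2\beta+d}<1-\frac1\beta .$$

**Theorem 1.** *Assume (A1)–(A4), and let $h_k=(\log(k+1)/k)^{1/(2\beta+d)}$. For all $n\ge2$, with $n$ even in (c) and (d),*

$$\begin{aligned}
&\text{(a)}&&\mathbf E|z_n-x^*|^2\le C\min\{1,\ \alpha^{-2}(\log n/n)^\gamma\},\\
&\text{(b)}&&\mathbf E f(\bar z_n)-f^*\le C\min\{1,\ \alpha^{-1}(\log n/n)^\gamma\},\\
&\text{(c)}&&\sup\nolimits_{x\in\Theta}\mathbf E(\tilde f_n(x)-f(x))^2\le Cn^{-2\beta/(2\beta+d)},\\
&\text{(d)}&&\mathbf E|T_n-f^*|\le C\big(n^{-\beta/(2\beta+d)}+\alpha^{-1}(\log n/n)^\gamma\big).
\end{aligned}$$

Part (a) is the main theorem of [AGT], which also assumes $\nabla f(x^*)=0$. Parts (b)–(d) are their other upper bounds. In particular, their theorem on $f^*$ follows from (d), whose right side is at most

* $C\max(1,\alpha^{-1})\,n^{-\beta/(2\beta+d)}$ if $\beta>2$;
* $C\max(1,\alpha^{-1})(\log n/n)^{2/(4+d)}$ if $\beta=2$;
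* $Cn^{-\beta/(2\beta+d)}$ if $\alpha\ge n^{-(\beta-2)/(2\beta+d)}(\log n)^\gamma$.

**Theorem 2.** *Assume (A1)–(A4), and let $h_k=k^{-1/(2\beta+d)}$. Then Theorem 1 holds with $(\log n/n)^\gamma$ replaced by $n^{-\gamma}\Lambda_n^4$, where*
$$\Lambda_n=1+\log\big(1+\alpha^{-1}n^{-(\beta-2)/(2\beta+d)}\big).$$

For fixed α, we have $\Lambda_n\le1+\log(1+1/\alpha)$, so no logarithm of $n$ remains. If $\alpha\ge n^{-(\beta-2)/(2\beta+d)}$, then $\Lambda_n\le2$, and the risks in (a), (b) and (d) are at most
$$C\alpha^{-2}n^{-\gamma},\qquad C\alpha^{-1}n^{-\gamma},\qquad Cn^{-\beta/(2\beta+d)}.$$
These are the orders of the minimax lower bounds in [AGT, §5] for that range of α. We neither use nor reprove those lower bounds.

## 2. Previous work and what is new

Tsybakov [T] found the minimax rate $n^{-\gamma}$ for the quadratic risk. He attained it with a recursive algorithm that requires knowledge of $p$. Akhavan, Gogolashvili and Tsybakov [AGT] removed this requirement at the cost of a logarithm. They asked whether an online algorithm can adapt to $p$ without that loss.

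The only proof of Theorem 1(a) that I know of is theirs. It treats the bias and the variance of the gradient estimator separately, so it must compare $(B+\lambda I)^{-1}$ with $(\mathbf EB+\lambda I)^{-1}$ and control its correlation with $D$. It uses ten lemmas, three of which are covering arguments, together with Bernstein's inequality and a quoted lemma on recursions. Part (b) needs a second descent argument, and part (c) needs two more lemmas.

Two recent papers are related. Adam, Giulini and Lévy-Leduc [AGL] adapt the method to functions with few active variables, again with a logarithmic loss. Paquier, Tsybakov, Portier and Kalan [PTPK] bound the sup-norm risk of a clipped, unregularized derivative estimator under uniform design and sub-Gaussian noise. They import a uniform eigenvalue bound from [CST] and then bound bias and variance.

The contributions here are the shorter proof, the removal of $\nabla f(x^*)=0$, and Theorem 2. The proof has three steps.

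1. We compare $\hat\theta$ directly with θ, for every sample. No expectation of an inverse matrix appears, and there is no exceptional event.
2. We pass from a bound at one point to a bound at all points by Jensen's inequality. The resulting Proposition 5 serves as the pointwise bound, the uniform bound, and the localized bound needed for Theorem 2.
3. One pathwise telescoping sum gives both (a) and (b).

Several ingredients are classical. Lemma 4 is an exponential version of the usual proof of Morrey's inequality [E, §5.6.2], in the spirit of Garsia, Rodemich and Rumsey [GRR]. Its change of measure is familiar from majorizing measures and PAC-Bayesian bounds. The telescoping sum is standard [HAK], and [AGT] use it for (b). The idea of playing $B+\lambda I\succeq\lambda I$ against the fluctuation of $B$ appears in [AGT] at the level of moments.

Beyond elementary analysis and probability, we use only Rademacher's theorem: a Lipschitz function on $\mathbb R^d$ is differentiable almost everywhere.

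## 3. The local polynomial estimator

Fix $k$ and $h\in(0,1]$. Write $\bar B(z)=\mathbf EB(z)$ and $\bar D(z)=\mathbf ED(z)$, and measure fluctuations in units of λ:
$$\delta(z)=\lambda^{-1}\big(\|B(z)-\bar B(z)\|_1+\|D(z)-\bar D(z)\|_1\big).$$

**Lemma 3.** *For every sample and every $z\in\Theta$,*
$$|\theta(z)|\le C\qquad\text{and}\qquad|\hat\theta(z)-\theta(z)|\le C\lambda(1+\delta(z))^2.$$

*Proof.* We omit the argument $z$. By (A4), $|f(z+hu)-U(u)^\top\theta|\le L\lambda$ for $u\in\mathbb B$. Hence
$$\kappa|\theta|^2\le\int(U^\top\theta)^2K\le(M+L)^2,$$
which is the first claim. Next,
$$\bar B=\int(UU^\top K)(u)\,p(z+hu)\,du,\qquad\bar D=\int(UK)(u)\,(fp)(z+hu)\,du.$$
Since $|U(u)|^2\le e^{|u|^2}\le4$ on $\mathbb B$, we get $\bar B\succeq\kappa p_{\min}I$ and $|\bar D-\bar B\theta|\le2p_{\max}L\lambda$. Therefore
$$(B+\lambda I)(\hat\theta-\theta)=(D-\bar D)-(B-\bar B)\theta+(\bar D-\bar B\theta)-\lambda\theta$$
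has norm at most $C\lambda(1+\delta)$.

Let ν be the least eigenvalue of $B+\lambda I$. Then $\nu\ge\lambda$ because $B\succeq0$, and $\nu\ge\kappa p_{\min}-\lambda\delta$ by comparison with $\bar B$. So
$$\nu(1+\delta)\ge\nu+\lambda\delta\ge\kappa p_{\min}.$$
Thus $1/\nu\le C(1+\delta)$, and the second claim follows. ∎

Taking $h=1$ in the first claim shows that $|\nabla f|\le C$ on Θ.

To control δ at all points, we average against
$$\pi(y)=\frac{(1+|y|)^{-d-1}}{\operatorname{vol}(\mathbb B)}.$$
This is a probability density on $\mathbb R^d$: in polar coordinates, the ball of radius $r$ about 0 has mass $(r/(1+r))^d$.

**Lemma 4.** *Let $Z:\mathbb R^d\to\mathbb R^q$ be Lipschitz. Put $F=\|Z\|_1+\sum_{j=1}^d\|\partial_jZ\|_1$ and $J=\int e^{F}\pi$. Then for every $v\in\mathbb R^d$,*
$$\|Z(v)\|_1\le2\log J+2(d+1)\log(2+|v|)+d.$$

*Proof.* By the theorems of Rademacher and Fubini, for almost every $u\in\mathbb B$ the map $Z$ is differentiable at $v+su$ for almost every $s\in(0,1]$. Integrating along this segment gives
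$$\|Z(v)\|_1\le F(v+u)+\int_0^1F(v+su)\,ds.$$
Let $A(s)$ be the mean of $F$ over the ball $v+s\mathbb B$. Averaging over $u\in\mathbb B$ gives $\|Z(v)\|_1\le A(1)+\int_0^1A(s)\,ds$.

The uniform density on $v+s\mathbb B$ is at most $s^{-d}(2+|v|)^{d+1}\pi$. By Jensen's inequality,
$$e^{A(s)}\le s^{-d}(2+|v|)^{d+1}J.$$
Take logarithms and use $\int_0^1\log(1/s)\,ds=1$. ∎

**Proposition 5.** *Suppose that $\tau:=kh^{2\beta+d}\ge1/2$, and fix $x\in\Theta$. There is a random variable $\zeta\ge1$ with $\mathbf E\zeta^4\le C$ such that, simultaneously for all $z\in\Theta$,*
$$|\hat\theta(z)-\theta(z)|\le Ch^\beta\Big(\zeta+\frac1\tau\log\Big(1+\frac{|z-x|}h\Big)\Big)^2.$$

*Proof. The random field.* For $v\in\mathbb R^d$, consider sums of the form
$$W(v)=\lambda\sum_{i=1}^k(V_i-\mathbf EV_i),\qquad V_i=w_i\,\phi\Big(\frac{X_i-x}h-v\Big).\tag{1}$$
Let $Z(v)$ be the vector of the following $S^2+S$ sums:

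* φ is an entry of $UU^\top K$, and $w_i=\mathbf 1\{X_i\in\Theta'\}$;
* φ is an entry of $UK$, and $w_i=Y_i\mathbf 1\{X_i\in\Theta'\}$.

If $z=x+hv\in\Theta$, the indicators have no effect. Since $\tau=kh^d\lambda^2$, we then have
$$\|Z(v)\|_1=\tau\,\delta(z).\tag{2}$$

Each φ is Lipschitz, and hence so is $Z$. Set $\partial_j\phi=0$ where φ is not differentiable. For almost every $v$, the derivative $\partial_jW(v)$ is the sum (1) with $-\partial_j\phi$ in place of φ. Differentiation under $\mathbf E$ is justified by dominated convergence, since $X_i$ has a density.

So we may take the function $F$ of Lemma 4 to be a sum of $N=(d+1)(S^2+S)$ terms $|W(v)|$ of the form (1). In each term, φ vanishes outside $\mathbb B$ and is bounded by $b=(2\ell+1)L_K$. This uses $0\le K\le L_K$, which follows from (A1).

*One exponential moment.* Fix $v$ and one of these terms, and let $c=1/(b(1+M+\sigma))$. Then $c|V_i|\le1+|\xi_i|/\sigma$. Also $V_i=0$ unless $X_i\in\Theta'\cap(x+hv+h\mathbb B)$. By (A2) and (A3),
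$$\mathbf E\big(e^{c|V_i|}-1\big)\le C_0h^d,\qquad C_0=2e\,p_{\max}\operatorname{vol}(\mathbb B).$$
For $|t|\le1$, the exponential series gives $e^{ta}\le1+ta+t^2(e^{|a|}-1)$. With $t=\pm\lambda$ and $a=cV_i$, this yields
$$\mathbf Ee^{\pm c\lambda V_i}\le\exp\big(\pm c\lambda\,\mathbf EV_i+C_0\lambda^2h^d\big).$$
By independence, $\mathbf Ee^{\pm cW(v)}\le e^{C_0\tau}$, so $\mathbf Ee^{c|W(v)|}\le2e^{C_0\tau}$.

*Averaging.* Put $J=\int e^{cF/N}\pi\ge1$. Convexity of the exponential and Fubini's theorem give $\mathbf EJ\le2e^{C_0\tau}$. Define $\zeta=1+(\log J)/(2\tau)$. Since $2\tau\ge1$, Jensen's inequality gives
$$\mathbf E\zeta^4\le24\,\mathbf Ee^\zeta\le24e\,(\mathbf EJ)^{1/(2\tau)}\le48\,e^{1+C_0/2}.$$
Apply Lemma 4 to $cZ/N$, divide by τ, and use (2). For all $z\in\Theta$ we obtain
$$1+\delta(z)\le C\big(\zeta+\tau^{-1}\log(1+|z-x|/h)\big).$$
Lemma 3 completes the proof. ∎

The dimension enters the constants only through $N\le2(d+1)^{2\ell+1}$, the factors $d$ and $d+1$ in Lemma 4, and $\operatorname{vol}(\mathbb B)\le6$. This gives the polynomial dependence stated in Section 1.

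## 4. Proof of Theorem 1

Write
$$r_k=|z_k-x^*|,\qquad\varepsilon_k=|g_k-\nabla f(z_k)|,\qquad Q_k=\varepsilon_kr_k-\tfrac\alpha4r_k^2\le\varepsilon_k^2/\alpha.$$

**A pathwise inequality.** Projection onto Θ does not increase the distance to $x^*$, so
$$\frac{\alpha k}4r_{k+1}^2\le\frac{\alpha k}4r_k^2-\langle g_k,z_k-x^*\rangle+\frac{|g_k|^2}{\alpha k}.$$
Strong convexity gives $\langle g_k,z_k-x^*\rangle\ge f(z_k)-f^*+\frac\alpha2r_k^2-\varepsilon_kr_k$. Hence
$$\frac\alpha4\big(kr_{k+1}^2-(k-1)r_k^2\big)+f(z_k)-f^*\le Q_k+\frac{|g_k|^2}{\alpha k}.$$
Sum over $k\le n$, divide by $n$, and use the convexity of $f$ and the bound $|g_k|\le C+\varepsilon_k$. For every $n\ge1$ and any bandwidths,
$$\frac\alpha4r_{n+1}^2+\big(f(\bar z_n)-f^*\big)\le\frac1n\sum_{k=1}^n\Big(Q_k+\frac{C(1+\varepsilon_k^2)}{\alpha k}\Big).\tag{3}$$

**The gradient error.** Proposition 5 holds for all $z$ at once, so it applies at the data-dependent point $z_k$. Take $x=x^*$. Whenever $h_k\le1$ and $\tau_k=kh_k^{2\beta+d}\ge1/2$, it gives
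$$\varepsilon_k\le Ch_k^{\beta-1}\big(\zeta_k+\tau_k^{-1}\log(1+r_k/h_k)\big)^2,\qquad\zeta_k\ge1,\quad\mathbf E\zeta_k^4\le C.\tag{4}$$

**Parts (a) and (b).** Here $\tau_k=\log(k+1)\ge1/2$ and $1/(k+1)\le h_k\le1$. Therefore
$$\log(1+r_k/h_k)\le\log(1+R)+\log(k+1)\le C\tau_k,$$
and (4) gives $\mathbf E\varepsilon_k^2\le Ch_k^{2\beta-2}$. Also $1/k\le2h_k^{2\beta+d}\le2h_k^{2\beta-2}$. Taking expectations in (3),
$$\frac\alpha4\mathbf Er_{n+1}^2+\big(\mathbf Ef(\bar z_n)-f^*\big)\le\frac C{\alpha n}\sum_{k=1}^n\Big(\frac{\log(k+1)}k\Big)^\gamma\le\frac C\alpha\Big(\frac{\log(n+1)}n\Big)^\gamma,\tag{5}$$
because $\sum_{k\le n}k^{-\gamma}\le n^{1-\gamma}/(1-\gamma)\le\beta n^{1-\gamma}$.

Both terms on the left of (5) are nonnegative. Use (5) at $n-1$ for (a) and at $n$ for (b). The bounds by a constant follow from $r_n\le R$ and $f(\bar z_n)-f^*\le2M$.

**Part (c).** Apply Proposition 5 to the last $n/2$ observations, for which $\tau=1/2$, and take $z=x$. Then $|\tilde f_n(x)-f(x)|\le Ch^\beta\zeta^2$. Square and take expectations.

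**Part (d).** We have
$$|T_n-f^*|\le|\tilde f_n(\bar z_{n/2})-f(\bar z_{n/2})|+\big(f(\bar z_{n/2})-f^*\big).$$
Since $\bar z_{n/2}$ is independent of $\tilde f_n$, part (c) bounds the mean of the first term by $Cn^{-\beta/(2\beta+d)}$. Inequality (5) at $n/2$ bounds the mean of the second. ∎

## 5. Proof of Theorem 2

Now $\tau_k=1$ and $h_k^{2\beta-2}=k^{-\gamma}$. The point is that $Q_k$ is positive only when $z_k$ is close to $x^*$, and there the logarithm in (4) is small. We use the inequality
$$\log(1+a)\le4\log(1+a^{1/4})\le4a^{1/4}\qquad(a\ge0).$$

First, (4) and $r_k\le R$ give $\mathbf E\varepsilon_k^2\le Ch_k^{2\beta-2}(1+R/h_k)\le C$.

Next, suppose that $Q_k>0$, and put $t=\varepsilon_k/h_k^{\beta-1}$. Then $r_k<4\varepsilon_k/\alpha$, that is, $r_k/h_k<4t\,h_k^{\beta-2}/\alpha$. Hence
$$\log(1+r_k/h_k)\le\log(1+h_k^{\beta-2}/\alpha)+\log(1+4t)\le\Lambda_k+6t^{1/4}.$$
By (4), for a constant $C_1$,
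$$\sqrt t\le C_1\big(\zeta_k+\Lambda_k+6t^{1/4}\big)\le C_1(\zeta_k+\Lambda_k)+\tfrac12\sqrt t+18C_1^2.$$
Since $\zeta_k,\Lambda_k\ge1$, it follows that $\sqrt t\le C\zeta_k\Lambda_k$. Together with $Q_k\le\varepsilon_k^2/\alpha$, this gives
$$Q_k\le C\alpha^{-1}k^{-\gamma}\Lambda_k^4\,\zeta_k^4 .$$
The same bound holds trivially when $Q_k\le0$. So the $k$th summand in (3) has mean at most $C\alpha^{-1}k^{-\gamma}\Lambda_k^4$.

For $k\le n$ we have $h_k^{\beta-2}\le(n/k)h_n^{\beta-2}$, and so
$$\Lambda_k\le\Lambda_n+\log(n/k)\le\Lambda_n\log(en/k).$$
The function $s^{-\gamma}\log^4(e/s)$ is decreasing on $(0,1]$. Therefore (3) yields
$$\frac\alpha4\mathbf Er_{n+1}^2+\big(\mathbf Ef(\bar z_n)-f^*\big)\le\frac{C\Lambda_n^4}{\alpha n^{\gamma}}\int_0^1s^{-\gamma}\log^4(e/s)\,ds\le\frac{C\Lambda_n^4}{\alpha n^{\gamma}},$$
where the last step uses $\gamma<1-1/\beta$.

This replaces (5). Since $\Lambda_k\le2\Lambda_n$ for $n/2\le k\le n$, parts (a), (b) and (d) follow as in Section 4. Part (c) does not involve $h_k$. ∎

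The procedure in Theorem 2 differs from Algorithm 1 of [AGT] only in the values of $h_k$ and $\lambda_k=h_k^\beta$. It uses neither $p$ nor the horizon $n$. It is online in the same sense as the original: step $k$ uses $z_k$ and the first $k$ observations, which it may reread. For each fixed α, it therefore has the three properties asked for in [AGT, §3]: online realization, adaptivity to the design density, and the optimal rate with no logarithmic factor. It also removes the logarithm from their bound for $f^*$ when $\beta=2$.
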